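\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lk}{\mathrm{lk}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\title{Undecidability of Link Homotopy on Surfaces and of\\
Singular Concordance of Virtual Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that no algorithm decides whether two links in the thickened torus
are link-homotopic. The same is true for link homotopy of virtual links, and
for concordance of virtual links by disjoint immersed annuli. The proof builds
a two-counter machine into a single link, whose Milnor link group then has
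unsolvable word problem. As an application, link homotopy is undecidable in
every oriented $3$-manifold that contains an incompressible torus.
\end{abstract}

\section{Introduction}

Link homotopy, in which each component may pass through itself but not through
the others, was introduced by Milnor \cite{Mi} for links in an arbitrary
$3$-manifold. For links in $S^3$, Habegger and Lin \cite{HL} gave an algorithm
that decides this relation.

Virtual links \cite{Kau} were identified in \cite{CKS} with stable equivalence
classes of link diagrams on surfaces. That paper defined link-concordance and
link-homology for virtual links, and classified the latter by linking numbers.
Concordance has since been studied in \cite{Tu,BN,Chr}. Link homotopy, which
also refines link-homology, was taken up by Dye and Kauffman \cite{DK}, who
extended Milnor's invariants to virtual links. A coarser relation on welded
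string links was classified in \cite{ABMW}.

Here we prove that virtual links have no effective classification up to link
homotopy. We construct one link in the thickened torus and a computable sequence
of knots $K_n$ in its complement, such that no algorithm decides for which $n$
the component $K_n$ can be split off. It makes no difference whether one allows
link homotopies in the thickened torus, link homotopies of virtual links, or
concordances by disjoint immersed annuli (Theorem~\ref{main}). It follows that
link homotopy is undecidable in the $3$-torus and in every non-trivial knot
complement. We know of no earlier undecidability result for link homotopy.

The idea of running a counter machine on commutators in a solvable group is due
to Kharlampovich \cite{Kh}. The difficulty in our setting is that the relations
cannot be chosen freely: a link supplies only one for each component. We use the
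fact that, on commutators involving every component, this one relation
separates into the relations of all the sublinks.

Section~2 contains the facts about link groups that we need. The link is
constructed in Section~3, and a representation of its group in Section~4.
The main theorem is proved in Section~5 and applied in Section~6.

\section{Link homotopy and link groups}

Links are oriented and have ordered components, and we identify a link with the
set of its components. We put $[g,h]=ghg^{-1}h^{-1}$, and $\gamma_k$ denotes the
$k$th term of the lower central series. The letter $O$ stands for a circle that
bounds a disk disjoint from the rest of the link under discussion.

\begin{definition}{\rm (\cite{Mi}) \quad
Two links in the interior of an oriented $3$-manifold $M$ are
{\em link-homotopic\/} if they are related by isotopies and by crossing changes
of a component with itself. The {\em link group\/} $G(L)$ is the largest
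quotient of $\pi_1(M-L)$ in which, for every component $x$, the normal subgroup
$N_x$ generated by the meridians of $x$ is abelian.
}\end{definition}

For a sublink $S\subset L$ we have $G(S)=G(L)/\prod_{x\notin S}N_x$.

\begin{theorem}{\rm (\cite[Theorems 2 and 3]{Mi})}\label{milnor}
Let $K$ be a knot in $M-L$. If $K$ represents the identity of $G(L)$, then
$L\cup K$ is link-homotopic to $L\cup O$. Conversely, if $L\cup K$ is
link-homotopic to $L'\cup O$ for some link $L'$, then $K$ represents the
identity of $G(L)$.
\end{theorem}

From now on $M=T^2\times[-1,1]$, where $T^2=\R^2/\Z^2$, and the base point lies
on $T=T^2\times\{0\}$. A {\em lift\/} of a component $x$ is a component of its
preimage in $\R^2\times[-1,1]$. A meridian of $x$, joined to the base point by a
path, determines a lift of $x$.

Let $N(L)$ be the kernel of $G(L)\to\pi_1(M)=\Z^2$. Meridians that determine the
same lift are conjugate in $N(L)$. This group is the product of the $|L|$ abelian
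normal subgroups $N_x$, so $\gamma_{|L|+1}N(L)=1$ by Fitting's theorem.

Consider the free Lie ring on the set of lifts of components of $L$. For a
sublink $S$, an {\em $S$-polynomial\/} is an integral combination of brackets,
each containing exactly one lift of every component of $S$ and nothing else.
Replacing lifts by meridians, brackets by commutators and sums by products, we
obtain an element of $\gamma_{|S|}N(S)$, the {\em value\/} of the polynomial.
It does not depend on the choices made, because $\gamma_{|S|+1}N(S)=1$.

\begin{definition}{\rm
A {\em relation\/} is an $S$-polynomial, for some $S\subset L$, whose value in
$G(S)$ is trivial. We write $\equiv$ for congruence modulo the ideal generated by
all relations.
}\end{definition}

The translate of a relation by an element of $\Z^2$ is again a relation.

\begin{lemma}\label{guard}
If $w$ is an $L$-polynomial and $w\equiv0$, then the value of $w$ in $G(L)$ is
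trivial.
\end{lemma}
{\it Proof.\/}
The free Lie ring is graded by the number of occurrences of each component, and
relations are homogeneous. So we may assume that $w=[y_k,[\dots,[y_1,r]\dots]]$,
where $r$ is a relation for a sublink $S$, and $y_1,\dots,y_k$ are lifts of the
components of $L-S$, one for each.

Choose meridians for the $y_i$, denoted by the same letters, and put
$\varphi(g)=[y_k,[\dots,[y_1,g]\dots]]$ for $g\in G(L)$. The value of $w$ is
$\varphi(g_0)$, where $g_0$ is a product of commutators corresponding to $r$.
Since $r$ is a relation, $g_0\in\prod_{x\notin S}N_x$.

Let $y_i$ be a meridian of $x$. As $N_x$ is abelian and normal, $[y_i,h]$ depends
only on $h$ modulo $N_x$. Therefore $\varphi(ga)=\varphi(g)$ for all $g\in G(L)$
and $a\in N_x$. This holds for every $x\notin S$, so
$\varphi(g_0)=\varphi(1)=1$.
\qed

\begin{lemma}\label{peripheral}
Let $x\in S$ be null-homotopic in $M$, and join it to the base point by a path,
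which determines a lift $\tilde x$. If $x$ represents in $G(S-x)$ the value of an
$(S-x)$-polynomial $\lambda$, then $[\tilde x,\lambda]$ is a relation. If
$S=\{x,y\}$, this applies to
$\lambda=\sum_{\tilde y}\lk(\tilde x,\tilde y)\,\tilde y$.
\end{lemma}
{\it Proof.\/}
In $G(S)$ the meridian $\xi$ of $x$ commutes with the longitude. Modulo $N_x$,
the longitude is a product of commutators corresponding to $\lambda$, and
$[\xi,h]$ depends only on $h$ modulo $N_x$. For the last statement, $N(\{y\})$ is
the first homology group of the complement of the lifts of $y$.
\qed

To {\em clasp\/} a component $x$ to a component $y$ along an arc is to push a
finger of $x$ along the arc and hook it once around $y$. This takes place in a
ball around the arc. Join the initial point of the arc to the base point. We get
a meridian $\xi$ of $x$ and, by continuing along the arc, a meridian $\zeta$ of
$y$, oriented according to the sign of the clasp. The clasp multiplies the class
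of $x$ in the complement of the other components by $\zeta$. Any conjugate in
$\pi_1(M-L)$ of a meridian of $y$, or of its inverse, occurs as $\zeta$ for a
suitable arc and sign.

\begin{lemma}\label{clasp}
Let $L'$ be obtained from $L$ by clasps in disjoint balls, and let
$\rho:\pi_1(M-L)\to\Gamma$ be a homomorphism such that $\rho(\xi)$ and
$\rho(\zeta)$ commute for each clasp. Then there is a homomorphism
$\pi_1(M-L')\to\Gamma$ that agrees with $\rho$ on loops avoiding the balls.
\end{lemma}
{\it Proof.\/}
For each ball $\Delta$, the group $\pi_1(\Delta-L)$ is generated by $\xi$ and
$\zeta$. So on $\partial\Delta-L$ the map $\rho$ factors through
$H_1(\Delta-L)=\Z^2$. The map from $H_1(\partial\Delta-L)$ to
$H_1(\Delta-L')=\Z^2$ is the same as the map to $H_1(\Delta-L)$. Hence $\rho$
extends over $\Delta-L'$, and van Kampen's theorem applies.
\qed

\section{Counter systems and links on the torus}

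\begin{definition}{\rm
A {\em configuration\/} is a triple $(q;i_1,i_2)\in\Z^3$, and $q$ is its
{\em state}. A {\em counter system\/} is a finite set of {\em rules}. Each rule
specifies two states $q,q'$ and an index $\nu\in\{1,2\}$, and is of one of two
kinds.

\noindent
(1) A {\em shift by $k$} joins $(q;i_1,i_2)$ to the configuration with state $q'$
in which $i_\nu$ is increased by $k$ and the other counter is unchanged.

\noindent
(2) A {\em test\/} joins $(q;i_1,i_2)$ to $(q';i_1,i_2)$ whenever $i_\nu=0$.

\noindent
The equivalence relation generated by the rules is denoted by $\sim$.
}\end{definition}

Rules may be used in both directions, and there is no way to test that a counter
is non-zero. We use residue classes instead, as in \cite{Min,Con}.

\begin{lemma}\label{machine}
There is a counter system with states $s_0,s_\infty$ such that the set
$$\Omega=\{\,n\ge1 : (s_0;n,0)\sim(s_\infty;1,0)\,\}$$
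is recursively enumerable but not recursive.
\end{lemma}
{\it Proof.\/}
By \cite[Chapter 14]{Min} there is a deterministic program with two registers
$a_1,a_2\ge0$ whose set of halting inputs is not recursive. Each instruction
either adds $1$ to a register, or branches according to whether a register is
positive and subtracts $1$ if it is. We may assume that the program starts at an
instruction $s_0$, and that it empties both registers before it halts at
$s_\infty$.

Store the registers as $n=2^{a_1}3^{a_2}$. An instruction then multiplies $n$ by
$2$ or $3$, or branches on divisibility by $2$ or $3$ and divides if it can. This
makes sense for all $n\in\Z$, and defines a map $\Phi$ on the pairs $(s,n)$ with
$s\ne s_\infty$. For each such $s$ and each $j\in\{0,\dots,5\}$ there are an
instruction $s'$ and integers $a\neq0$ and $b$ with
$$\Phi(s,6k+j)=(s',ak+b)\qquad(k\in\Z).$$

Take the instructions as states. For each pair $(s,j)$, add two new states
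$t,t'$ and the moves
\begin{align*}
(s;n,0)&\leftrightarrow(t;n-j,0), &
(t;i_1,i_2)&\leftrightarrow(t;i_1-6,i_2+1),\\
(t;0,k)&\leftrightarrow(t';0,k), &
(t';i_1,i_2)&\leftrightarrow(t';i_1+a,i_2-1),\\
(t';n,0)&\leftrightarrow(s';n+b,0).
\end{align*}
The move from $t$ to $t'$ is a test. Each of the others consists of two rules,
passing through an intermediate state that is used nowhere else.

The moves on the right connect the level sets of $i_1+6i_2$ in state $t$ and of
$i_1+ai_2$ in state $t'$. Each level set has exactly one point with $i_2=0$, and
at most one with $i_1=0$. So apart from dead ends, these moves join
$(s;6k+j,0)$ to $(s';ak+b,0)$ for each $k$, and do nothing else.

Thus $(s_0;n,0)\sim(s_\infty;1,0)$ if and only if $(s_0,n)$ and $(s_\infty,1)$
lie in the same component of the graph of $\Phi$. Since $\Phi$ is a function and
is undefined at $(s_\infty,1)$, this means that the orbit of $(s_0,n)$ reaches
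$(s_\infty,1)$. For $n=2^{a_1}3^{a_2}$ that is the halting problem. Enumerability
is clear.
\qed

Fix this system, and number its rules $r=1,\dots,m$. If rule $r$ has index $\nu$,
put $E_r=\{\nu\}$ for a shift and $E_r=\{0,\nu\}$ for a test. We construct a link
$L\subset M$ in three steps.

\medskip
\noindent{\bf Step 1.}
The link consists of {\em blocks}, and each block $B$ has a direction
$e_B\in\Z^2$:
$$\begin{array}{c|cccc}
B & Z,\ H,\ A_1,\dots,A_m & C_0 & C_1 & C_2\\ \hline
e_B & (1,0) & (1,2) & (0,1) & (1,1)
\end{array}$$
The block $Z$ will record the state, $C_1$ and $C_2$ the counters, and $H$ and
$C_0$ the origin. The block $A_r$ will carry rule $r$.

For each block take the straight closed curve through $0\in T^2$ with direction
$e_B$. Place these curves at distinct heights, with $Z$ above $T$ and all the
others below $T$. The lifts of the curve are lines, indexed by
$\Lambda_B=\Z^2/\Z e_B$. We write $[p]$ for the line through $p\in\Z^2$.

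The curves of $Z$ and $H$ are components $z$ and $h$ of the link. Their lifts
through $p$ are denoted by $z(p)$ and $h(p)$. Every other curve is replaced by
its untwisted Bing double $u_B\cup v_B$, inside a thin tube. The lifts of these
two components form an infinite chain along each line. Label them equivariantly,
so that the chain along $[p]$ reads
$$\dots,\ u_B(p),\ v_B(p),\ u_B(p+e_B),\ v_B(p+e_B),\ \dots .$$
The linking numbers of consecutive rings are alternately $1$ and $-1$. In the
free Lie ring put
$$Z(p)=z(p),\qquad H(p)=h(p),\qquad
B(p)=[u_B(p),v_B(p)]\quad(B\ne Z,H).$$

\medskip
\noindent{\bf Step 2.}
Call the following pairs of blocks {\em commuting\/}: any two of $H,C_0,C_1,C_2$;
any two of $A_1,\dots,A_m$; and $A_r,C_\mu$ for $\mu\notin E_r$. For each
commuting pair, and each choice of a component $x$ of one block and a component
$y$ of the other, make one clasp such that $\lk(x(0),y(0))=\pm1$. The component
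that moves is never $h$. Choose the arcs below $T$, and disjoint from the tubes of
all other blocks. Call the resulting link $L_1$.

\medskip
\noindent{\bf Step 3.}
Write $X_1X_2\cdots X_k$ for $[X_1,[X_2,\dots,[X_{k-1},X_k]\dots]]$. For rule $r$,
with data $q,q',\nu$, put
$$\eta_r=\begin{cases}
C_\nu(0)\,Z(0,q)-C_\nu(k,0)\,Z(0,q') & \mbox{for a shift by }k,\\[2pt]
C_0(0)\,C_\nu(0)\,Z(0,q)-C_0(0)\,C_\nu(0)\,Z(0,q') & \mbox{for a test.}
\end{cases}$$
Let $\eta_r(p)$ be its translate by $p$.

Call a meridian of $L_1$ {\em standard\/} if its path to the base point stays on
one side of $T$. Every lift has one. Substituting standard meridians in $\eta_r$
gives an element $\hat\eta_r\in\pi_1(M-L_1)$, a quotient of two commutators. Let
$\delta$ be a standard meridian of $h(0)$.

For each $r$ and each component $x$ of $A_r$, join $x$ to the base point by the
path of a standard meridian of $x(0)$. Clasp $x$ to $h$ twice, with
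$\zeta=\delta$ and with $\zeta=\hat\eta_r\delta^{-1}\hat\eta_r^{-1}$, so that the
class of $x$ is multiplied by $[\delta,\hat\eta_r]$. The result of all these
clasps is $L$.

\begin{lemma}\label{relations}
For the link $L$ and all $p,p'\in\Z^2$, the following hold.

\noindent
{\rm (1)} $B(p)\equiv B(p+e_B)$ for every block $B$.

\noindent
{\rm (2)} If $B,B'$ is a commuting pair, and the lines of $B(p)$ and $B'(p')$ have
a point of $\Z^2$ in common, then $[B(p),B'(p')]\equiv0$.

\noindent
{\rm (3)} $A_r(p)\,H(p)\,\eta_r(p)\equiv0$.
\end{lemma}
{\it Proof.\/}
A clasp can be undone by an isotopy once one of its two components is deleted.

(1) For $Z$ and $H$ this is an equality. Otherwise the sublink $\{u_B,v_B\}$ is
the original Bing double. Dropping the subscript $B$, Lemma~\ref{peripheral} gives
the relations $[v(p),u(p)-u(p+e)]$ and $[u(p+e),v(p)-v(p+e)]$. Hence
$$[u(p),v(p)]\equiv[u(p+e),v(p)]\equiv[u(p+e),v(p+e)].$$

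(2) By (1) we may assume $p=p'$. Let $x$ and $y$ be components of the two blocks,
named so that $x\ne h$. Then $y(p)$ is the only lift of $y$ that has non-zero
linking number with $x(p)$. By Lemma~\ref{peripheral}, $[x(p),y(p)]$ is a
relation. Now apply the Jacobi identity.

(3) Let $x$ be a component of $A_r$. Let $S$ consist of $x$, $h$, $z$ and the
components of the blocks $C_\mu$ with $\mu\in E_r$. None of the blocks in $S-x$
forms a commuting pair with $A_r$. So in Step~2 the component $x$ is not clasped
to $S-x$, and $S-x$ stays outside the tube of $A_r$. One component of a Bing
double is null-homotopic in its tube, so before Step~3 the class of $x$ in
$\pi_1(M-(S-x))$ is trivial.

Step~3 does not move $S-x$, and changes this class to $[\delta,\hat\eta_r]$. In
$G(S-x)$ this is the value of $[H(0),\eta_r]$. By Lemma~\ref{peripheral},
$[x(0),[H(0),\eta_r]]$ is a relation. This holds for both components $x$ of $A_r$,
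so (3) follows from the Jacobi identity and translation.
\qed

To a configuration $\kappa=(q;i_1,i_2)$ we assign the $L$-polynomial
$$w(\kappa)=A_m(0)\cdots A_1(0)\,H(0)\,C_0(0)\,C_1(i_1,0)\,C_2(i_2,0)\,Z(0,q).$$

\begin{proposition}\label{yes}
If $\kappa\sim\kappa'$, then $w(\kappa)$ and $w(\kappa')$ have the same value in
$G(L)$.
\end{proposition}
{\it Proof.\/}
By Lemma~\ref{guard} it suffices to show that $w(\kappa)\equiv w(\kappa')$ when
rule $r$ joins $\kappa$ to $\kappa'$.

The lines of the factors $A_1,\dots,A_m,H$ in $w(\kappa)$ are all the horizontal
axis, which meets those of $C_0,C_1,C_2$ in $0$, $(i_1,0)$, $(i_2,0)$. The last
three lines meet pairwise in the lattice points $(i_1,2i_1)$, $(-i_2,-2i_2)$ and
$(i_1,i_1-i_2)$. By Lemma~\ref{relations}(2) and the Jacobi identity, adjacent
factors from a commuting pair may therefore be interchanged. The same is true in
$w(\kappa')$.

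Move the factors $A_{r'}$ with $r'\ne r$, and the factors $C_\mu$ with
$\mu\notin E_r$, to the left of $A_r$. These factors are the same for $\kappa$ and
$\kappa'$; write $Y$ for their string. Put $p=(i_\nu,0)$, where $\nu$ is the index
of the rule, so that $p=0$ for a test. Parts (1) and (3) of Lemma~\ref{relations}
give
$$w(\kappa)-w(\kappa')\equiv Y\,A_r(p)\,H(p)\,\eta_r(p)\equiv0 .$$
\qed

\section{Configurations and a representation of the link group}

To prove the converse of Proposition~\ref{yes}, we construct a group in which
inequivalent configurations remain distinct.

For $B\ne Z,H$, let $R_B$ be the ring with $\Z$-basis $1,u_\ell,v_\ell,b_\ell$
$(\ell\in\Lambda_B)$, where $u_\ell v_\ell=b_\ell$ and every other product of two
basis elements different from $1$ is zero. Let $R_H$ have basis $1,b_\ell$
$(\ell\in\Lambda_H)$, with $b_\ell b_{\ell'}=0$. Put $R=\bigotimes_{B\ne Z}R_B$.
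The basis elements other than $1$ span a nilpotent ideal $R^+$, so $U=1+R^+$ is a
group. Let $U_B=U\cap R_B$.

Let $V_0$ be the free left $R$-module with basis $z_\ell$ $(\ell\in\Lambda_Z)$.
The group $\Z^2$ acts on $R$ and $V_0$ by translating lines. In a product of
blocks ending with $Z$, replace each $B(p)$ by $b_{[p]}\in R_B$ and $Z(p)$ by
$z_{[p]}$, and multiply. We denote the resulting element of $V_0$ by a bar. In
this way we define $\overline{w}(\kappa)$ and
$\sigma_r=\overline{H(0)\,\eta_r}$.

Let $V$ be the quotient of $V_0$ by the submodule generated by all translates of
\begin{equation}\label{rel}
u_{[0]}\,\sigma_r\quad\mbox{and}\quad v_{[0]}\,\sigma_r
\qquad(u_{[0]},v_{[0]}\in R_{A_r};\ r=1,\dots,m).
\end{equation}

\begin{lemma}\label{module}
If $\overline w(\kappa)=\overline w(\kappa')$ in $V$, then $\kappa\sim\kappa'$.
\end{lemma}
{\it Proof.\/}
The module $V_0$ is graded by the degree in each tensor factor, with separate
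degrees for $u$ and $v$, and the elements (\ref{rel}) are homogeneous. The part of
top degree has as basis the monomials with one factor $b_\ell$ from every $R_B$.
These correspond to tuples of lines, one line for each block.

The top-degree part of the submodule is spanned by the translates of
$\overline{A_r(0)H(0)\eta_r}$, multiplied by one factor $b_\ell$ for each
remaining block. Each such element is a difference of two tuples. So two tuples
are equal in $V$ if and only if they are joined by a chain of these differences.

The tuples $\overline w(\kappa)$ are exactly those in which the lines of
$A_1,\dots,A_m,H,C_0$ pass through $0$. None of the differences changes these
lines. Suppose that a difference obtained from the translate by $p$ involves such
a tuple. The line of $H$ shows that $p=(i,0)$ for some $i$. If the rule is a test,
the line of $C_0$ shows that $i=0$. In both cases the two tuples correspond to
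configurations joined by rule $r$.
\qed

Put $\Gamma^0=V\rtimes U$ and $\Gamma=\Gamma^0\rtimes\Z^2$. The group $\Gamma^0$
is nilpotent, and
\begin{equation}\label{comm}
[1+a,\,y]=a\,y\qquad(a\in R^+,\ y\in V).
\end{equation}
For a component $x\ne z$ of $L$, let $I_x\subset R$ be the two-sided ideal
generated by the corresponding elements $u_\ell$, $v_\ell$, or (for $x=h$)
$b_\ell$. It is translation invariant, and $I_x^2=0$. Hence
$\Gamma_x=I_xV\rtimes(1+I_x)$ is an abelian normal subgroup of $\Gamma$. So is
$\Gamma_z=V$.

\begin{proposition}\label{no}
There is a homomorphism $\rho:G(L)\to\Gamma$ that maps $N_x$ into $\Gamma_x$ for
every component $x$, and maps the value of $w(\kappa)$ to $\overline w(\kappa)$
for every configuration $\kappa$.
\end{proposition}
{\it Proof.\/}
Let $M_-$ and $M_+$ be the parts of $M$ below and above $T$. We first treat one
block $B\ne Z$ by itself. The exterior in $M_-$ of its straight curve is the
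product of a circle and a pair of pants. Its fundamental group is
$\langle e\rangle\times\langle f,\mu\rangle$, with the second factor free. Here
$e=e_B$ is the longitude, $e$ and $f$ generate $\pi_1(T)$, and $\mu$ is a meridian
of the line $[0]$. So the inclusion $\pi_1(T)=\Z^2\subset U_B\rtimes\Z^2$ extends
to this group, with $\mu$ sent to any element of $U_B$ that is fixed by $e$. For
$B=H$ we take $1+b_{[0]}$.

For the other blocks, the complement of the Bing double in its tube is the
complement of the Borromean rings. Its group is generated by meridians
$\xi_u,\xi_v$ of the double and by $e$. The relations say that each generator
commutes with a commutator of the other two or their inverses, and $\mu$ is the
commutator that belongs to $e$. The relations hold if we send $\xi_u$ to
$1+u_{[0]}$ and $\xi_v$ to $1+v_{[0]}$, since $e$ commutes with both. The image of
$\mu$ is then fixed by $e$. In all cases van Kampen's theorem gives a homomorphism
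$$\rho_B:\pi_1(M_--B)\to U_B\rtimes\Z^2$$
that is the inclusion on $\pi_1(T)$.

In $L_1$, each block by itself is isotopic to its position in Step~1. Since the
groups $U_B$ commute with each other, the $\rho_B$ combine to a homomorphism
$\pi_1(M_--L_1)\to U\rtimes\Z^2$: we multiply their $U_B$-components and keep
their common $\Z^2$-component. On $\pi_1(M_+-z)$ we extend the inclusion of
$\pi_1(T)$ by sending $\mu$ to $z_{[0]}\in V$. Gluing along $T$ gives
$\rho:\pi_1(M-L_1)\to\Gamma$.

Standard meridians of $z(p)$ and $h(p)$ are mapped to $z_{[p]}$ and $1+b_{[p]}$.
Those of $u_B(p)$ and $v_B(p)$ are mapped to conjugates in $U_B$ of $1+u_{[p]}$
and $1+v_{[p]}$. These have the form $1+u_{[p]}+kb_{[p]}$ and
$1+v_{[p]}+k'b_{[p]}$ with $k,k'\in\Z$, and their commutator is $1+b_{[p]}$. By
(\ref{comm}), a product of blocks ending with $Z$, formed from standard meridians,
is mapped to its bar. In particular $\rho([\delta,\hat\eta_r])=\sigma_r$.

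Now consider the clasps of Step~3, and let $\xi$ be the chosen meridian of a
component of $A_r$. The element $\rho(\xi)$ commutes with $\rho(\delta)$, because
they lie in different tensor factors. It commutes with $\sigma_r$, because
$u_{[0]}$, $v_{[0]}$ and $b_{[0]}=u_{[0]}v_{[0]}$ annihilate $\sigma_r$ in $V$.
Hence it also commutes with
$\rho(\hat\eta_r\delta^{-1}\hat\eta_r^{-1})=\rho(\delta)^{-1}\sigma_r$. By
Lemma~\ref{clasp}, $\rho$ passes to $\pi_1(M-L)$.

The meridians of $x$ are mapped into the abelian normal subgroup $\Gamma_x$, so
$\rho$ factors through $G(L)$. The value of $w(\kappa)$ can be computed from
standard meridians that avoid the balls of Step~3, so its image is
$\overline w(\kappa)$.
\qed

Put $\kappa_n=(s_0;n,0)$ and $\kappa_\infty=(s_\infty;1,0)$. Fix one meridian for
each component of $L$, and two loops in $M-L$ that represent a basis of $\Z^2$.
The value of $w(\kappa_n)-w(\kappa_\infty)$ is a word in these loops, computable
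from $n$. Let $K_n\subset M-L$ be a knot that follows this word. A diagram of
$L\cup K_n$ on $T^2$ is computable from $n$.

\begin{corollary}\label{word}
If $n\in\Omega$, then $K_n$ is trivial in $G(L)$. If $n\notin\Omega$, then
$\rho(K_n)\ne1$. In particular, $G(L)$ has unsolvable word problem.
\end{corollary}
{\it Proof.\/}
Combine Propositions~\ref{yes} and \ref{no} with Lemmas~\ref{module} and
\ref{machine}.
\qed

\section{Link homotopy and singular concordance of virtual links}

Following \cite{CKS}, we regard a virtual link as a stable equivalence class of
pairs $(F,D)$, where $D$ is a link diagram on a compact oriented surface $F$.

\begin{definition}{\rm (\cite{DK}) \quad
Two virtual links are {\em link-homotopic\/} if their diagrams are related by
stable equivalence and by crossing changes of a component with itself.
}\end{definition}

\begin{definition}{\rm
The pairs $(F_0,D_0)$ and $(F_1,D_1)$ are {\em singularly concordant\/} if there
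is a compact oriented $3$-manifold $W$ with $F_0\sqcup-F_1\subset\partial W$, such
that corresponding components of the two links cobound pairwise disjoint,
generically immersed, oriented annuli in $W\times[0,1]$.
}\end{definition}

With embedded annuli this is the link-concordance of \cite{CKS}. We project the
annuli to a surface diagram in $W$. The only new feature is that the crossing
information on a double curve of an annulus with itself may switch at isolated
points.

Stably equivalent diagrams are concordant \cite{CKS}, a crossing change of a
component with itself gives a singular concordance, and singular concordances can
be glued. So link homotopy and link-concordance both imply singular concordance.
The latter implies link-homology, since a double point can be traded for a handle.

Let $L^+$ be the diagram on $T^2$ obtained from $L$ by adding two curves $\alpha$
and $\beta$, of directions $(1,0)$ and $(0,1)$, that pass over everything else.
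Their purpose is to determine a covering space that persists through a cobordism,
as in \cite{Tu}. The induction in the next proof is of Chen--Milnor type; compare
\cite{AMY}.

\begin{lemma}\label{extend}
If $L^+\cup K_n$ is singularly concordant to a diagram whose last component has no
crossings, then $\rho(K_n)=1$.
\end{lemma}
{\it Proof.\/}
We may assume that $W$ is connected. The intersection numbers with the annuli of
$\alpha$ and $\beta$ define a homomorphism $\pi_1(W)\to\Z^2$, which is an
isomorphism on $\pi_1(T^2)$. In the corresponding covering $\widetilde W$, the
preimage of $T^2$ is $\R^2$.

Let $\Sigma$ be the preimage in $\widetilde W$ of the diagram formed by the annuli
of $L$ alone. As an abstract surface, each component of $\Sigma$ is an annulus or
a strip, and it deformation retracts to a lift of a component of $L$.

A {\em coloring modulo $\gamma_k$} assigns an element of
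$\Gamma^0/\gamma_k\Gamma^0$ to each sheet of $\Sigma$, such that the Wirtinger
relation holds along every double curve, and sheets that belong to $x$ have colors
in the image of $\Gamma_x$. The Wirtinger generators of the lifted diagram in
$\R^2$ are colored by $\rho$. We show by induction on $k$ that this extends to a
coloring of $\Sigma$ modulo $\gamma_k$. The case $k=1$ is trivial.

Suppose that we have an extension modulo $\gamma_k$. For a generic path $c$ on a
component of $\Sigma$ that belongs to $x$, let $\theta(c)$ be the ordered product,
with signs, of the colors of the sheets under which $c$ passes. A small loop
around a triple point has $\theta=1$, by the Wirtinger relation. A small loop
around a branch point or a switching point has $\theta$ in the image of
$\Gamma_x$. So $\theta(c)$ modulo $\Gamma_x$ depends only on the homotopy class of
$c$ with fixed ends.

Choose a base point on the boundary of this component in $\R^2$, with color
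$g\in\Gamma_x$. For a path $c$ from the base point, give the sheet at its end the
color $\theta(c)^{-1}g\,\theta(c)$. This element is defined modulo
$\gamma_{k+1}$. It does not depend on $c$, because $\Gamma_x$ is abelian and
normal, and every loop is homotopic into the boundary, where the colors given by
$\rho$ are consistent. The new colors reduce to the old ones modulo $\gamma_k$.
They therefore satisfy the Wirtinger relations modulo $\gamma_{k+1}$, and agree
with $\rho$ on the boundary. This completes the induction. As $\Gamma^0$ is
nilpotent, we obtain a coloring with values in $\Gamma^0$.

The knot $K_n$ is null-homotopic in $M$, so its annulus lifts to $\widetilde W$.
For paths on this lift define $\theta$ in the same way, counting only sheets of
$\Sigma$. The lift misses the branch points and switching points of $\Sigma$, so
here $\theta$ is invariant under homotopy with fixed ends. Its values on the two
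boundary curves are therefore conjugate. One is conjugate to $\rho(K_n)$, and the
other is $1$.
\qed

\begin{theorem}\label{main}
The following conditions on $n$ are equivalent.

\noindent
{\rm (1)} $n\in\Omega$.

\noindent
{\rm (2)} $L\cup K_n$ and $L\cup O$ are link-homotopic in the thickened torus.

\noindent
{\rm (3)} The virtual links $L^+\cup K_n$ and $L^+\cup O$ are link-homotopic.

\noindent
{\rm (4)} The virtual links $L^+\cup K_n$ and $L^+\cup O$ are singularly
concordant.

\noindent
Consequently, link homotopy in the thickened torus, link homotopy of virtual
links, and singular concordance of virtual links are all undecidable, even when
one of the two links is fixed.
\end{theorem}
{\it Proof.\/}
Corollary~\ref{word} and Theorem~\ref{milnor} show that (1) implies (2). A link
homotopy in $M$ takes place below $\alpha$ and $\beta$, so (2) implies (3). We
have seen that (3) implies (4). Finally, (4) gives $\rho(K_n)=1$ by
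Lemma~\ref{extend}, and then $n\in\Omega$ by Corollary~\ref{word}. The set
$\Omega$ is not recursive by Lemma~\ref{machine}.
\qed

\section{Links in $3$-manifolds and effective invariants}

\begin{theorem}\label{manifolds}
Let $X$ be an oriented $3$-manifold that contains a $\pi_1$-injective torus,
possibly parallel to the boundary. Then link homotopy in $X$ is undecidable.
\end{theorem}
{\it Proof.\/}
Identify a neighborhood of the torus with $M$. If $n\in\Omega$, then $L\cup K_n$
and $L\cup O$ are link-homotopic in $M$, and hence in $X$.

Conversely, suppose that $L\cup K_n$ is link-homotopic in $X$ to some $L'\cup O$.
By Theorem~\ref{milnor}, the class of $K_n$ in $\pi_1(X-L)$ is a product of
commutators, each formed from two meridians of one component.

Let $\widehat X$ be the covering of $X$ with group $\pi_1(M)$. It contains a copy
of $M$, and $\pi_1(M)\to\pi_1(\widehat X)$ is an isomorphism. By van Kampen's
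theorem, $M$ separates $\widehat X$, and the part on either side has the same
fundamental group as the adjacent torus. Hence
$\pi_1(\widehat X-L)=\pi_1(M-L)$.

All meridians of $L$ in $X$ lift to loops in $\widehat X$. After we fill in the
components of the preimage of $L$ that lie outside the copy of $M$, a meridian of
$x$ becomes either trivial or again a meridian of $x$. So $K_n$ is trivial in the
link group of $L$ in $M$, and $n\in\Omega$ by Corollary~\ref{word}.
\qed

Thus the algorithm of \cite{HL} has no analogue if a single component is forbidden
to cross itself.

\begin{corollary}
Let $J\subset S^3$ be a non-trivial knot, and consider links in $S^3$ whose first
component has the knot type of $J$. It is undecidable whether two such links are
related by isotopies and by crossing changes of the other components with
themselves.
\end{corollary}
{\it Proof.\/}
Take $X=S^3-J$, with the peripheral torus. If $n\in\Omega$, then
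$J\cup L\cup K_n$ and $J\cup L\cup O$ are so related. If they are so related, then
by isotopy extension $L\cup K_n$ is link-homotopic in $X$ to some $L'\cup O$. The
proof of Theorem~\ref{manifolds} gives $n\in\Omega$.
\qed

Call a sequence $I_1,I_2,\dots$ of integer invariants {\em effective\/} if one
algorithm computes $I_k$ from $k$ and a diagram.

\begin{corollary}
For every effective sequence of link homotopy invariants of virtual links, there
are two virtual links on the torus that have the same invariants but are not
singularly concordant, and so not link-homotopic. Moreover, the link group $G(L)$
is not residually finite.
\end{corollary}
{\it Proof.\/}
The set of $n$ for which some $I_k$ distinguishes $L^+\cup K_n$ from $L^+\cup O$
is recursively enumerable, and it is disjoint from $\Omega$. The complement of
$\Omega$ is not recursively enumerable. So some $n\notin\Omega$ is missed, and
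Theorem~\ref{main} applies.

The finite quotients of $G(L)$ can be enumerated: they are the finite quotients of
the finitely presented group $\pi_1(M-L)$ in which each meridian has abelian normal
closure. By the same argument, some $K_n$ with $n\notin\Omega$ is trivial in all
of them.
\qed

\begin{remark}{\rm
For $n\in\Omega$ our annuli have self-intersections. The argument therefore does
not settle whether the embedded link-concordance of \cite{CKS} is decidable. It
also leaves open the decidability of link homotopy in manifolds such as
handlebodies and closed hyperbolic manifolds, which contain no incompressible
torus.
}\end{remark}

\end{document}
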